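\documentclass[a4paper,11pt]{article}
\usepackage[a4paper,margin=30mm]{geometry}
\usepackage{amsmath,amssymb,amsthm,tikz-cd}
\usepackage[hidelinks]{hyperref}

\newtheorem{theoremint}{Theorem}
\renewcommand{\thetheoremint}{\Alph{theoremint}}
\newtheorem{thm}{Theorem}[section]
\newtheorem{propn}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{construction}[thm]{Construction}
\newtheorem{observation}[thm]{Observation}
\newtheorem{remark}[thm]{Remark}

\newcommand{\one}{\mathbf{1}}
\newcommand{\Spc}{\mathcal{S}}
\newcommand{\Cat}{\mathrm{Cat}}
\newcommand{\SM}{\mathrm{SM}}
\newcommand{\Rig}{\mathrm{Rig}}
\newcommand{\Fib}{\mathrm{Fib}}
\newcommand{\Ext}{\mathrm{Ext}}
\newcommand{\Sk}{\mathrm{SkSeq}}
\newcommand{\Ch}{\mathrm{Ch}}
\newcommand{\PrL}{\mathrm{Pr}^{\mathrm{L}}}
\newcommand{\rP}{\mathrm{P}}
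\newcommand{\op}{\mathrm{op}}
\newcommand{\rig}{\mathrm{rig}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\ev}{\mathrm{ev}}
\newcommand{\coev}{\mathrm{coev}}
\DeclareMathOperator{\Fun}{Fun}
\DeclareMathOperator{\Map}{Map}
\DeclareMathOperator{\Lax}{Lax}
\DeclareMathOperator{\Mod}{Mod}
\DeclareMathOperator{\CAlg}{CAlg}
\DeclareMathOperator*{\colim}{colim}

\title{Unfolding symmetric monoidal $(\infty,n)$-categories\\ by base change}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of Lurie's unfolding theorem, recently established
by Haugseng--Nikolaus and by Heine. The theorem identifies skeletal
sequences with categorical chain complexes, and left rigid symmetric
monoidal $(\infty,n)$-categories with complete categorical chain
complexes. Our proof uses two adjunctions, one given by free modules and
one by a relative tensor product. In both, the unit is invertible for
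formal reasons, and duality makes the right adjoint conservative. We
also recover the weak, infinite and unbounded versions of the theorem,
and the formula for the homotopy groups of the groupoid completion.
\end{abstract}

\tableofcontents

\section{Introduction}

Closed $k$-manifolds and their bordisms form a symmetric monoidal
$\infty$-category $Z_k$. Allowing boundary gives a larger one, $C_k$,
and passing to the boundary is a functor $C_k\to Z_{k-1}$ with fibre
$Z_k$. This is the pattern of chains and cycles in a chain complex.
Lurie \cite[\S3.3]{LurieCob} observed that every symmetric monoidal
$(\infty,n)$-category with enough duals and adjoints can be ``unfolded''
into such a complex of $\infty$-categories, and asserted that this
process is reversible.

It is easy to see why unfolding should detect equivalences. A dual moves
the source of a $1$-morphism into its target, an adjoint does the same
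for a $2$-morphism, and so on, until every mapping object has become one
that is visible in the complex. The harder task is to rebuild a higher
category, with all its coherences, from an arbitrary complex. We show
that the easy observation almost suffices. A conservative functor with a
fully faithful left adjoint is an equivalence, and the left adjoints we
need are familiar constructions from commutative algebra.

\subsection*{Main results}

We use the terminology and indexing of \cite{HN}. A symmetric monoidal
$\infty$-category is \emph{rigid} if all its objects are dualizable. For
a symmetric monoidal $(\infty,n)$-category $C$, put
$\Omega C=C(\one,\one)$. We call $C$ \emph{left rigid} if its objects
are dualizable and, for $0\le k\le n-2$, all morphisms out of the unit
of $\Omega^kC$ have left adjoints.

A \emph{categorical chain complex of length $\ell$} consists of rigid
symmetric monoidal $\infty$-categories $Z_0,\dots,Z_\ell$ and
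$C_1,\dots,C_\ell$, with symmetric monoidal pullback squares
\begin{equation}\label{eq:complex}
\begin{tikzcd}
Z_k \ar[r]\ar[d] & C_k \ar[d,"\partial_k"]\\
0 \ar[r] & Z_{k-1}
\end{tikzcd}
\qquad(1\le k\le\ell)
\end{equation}
in which $\partial_k$ is a cocartesian fibration. Cocartesian transport
of the unit gives functors $(Z_{k-1})_{\one/}\to C_k$, and the complex
is \emph{complete} if these are equivalences on spaces of objects.

\begin{theoremint}\label{thm:A}
For $n\ge1$, unfolding is an equivalence from the $\infty$-category of
left rigid symmetric monoidal $(\infty,n)$-categories to that of
complete categorical chain complexes of length $n-1$.
\end{theoremint}

A functor is \emph{$0$-surjective} if it is essentially surjective. For
$j\ge1$ it is \emph{$j$-surjective} if in addition it is
$(j-1)$-surjective on all mapping objects. A \emph{skeletal sequence of
length $n$} is a diagram $A_1\to\dots\to A_n$ of symmetric monoidal
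functors in which each $A_k$ is a left rigid $(\infty,k)$-category and
each $A_k\to A_{k+1}$ is $(k-1)$-surjective. Its \emph{unfolding} has
$Z_k=\Omega^kA_{k+1}$, and $\partial_k$ is the cocartesian fibration
classified by
\[
 Z_{k-1}=\Omega^{k-1}A_k\longrightarrow\Cat_1,\qquad
 x\longmapsto(\Omega^{k-1}A_{k+1})(\one,x).
\]
In Theorem~\ref{thm:A} one unfolds the sequence of cores of an
$(\infty,n)$-category.

\begin{theoremint}\label{thm:B}
For $n\ge1$, unfolding is an equivalence from the $\infty$-category of
skeletal sequences of length $n$ to that of categorical chain complexes
of length $n-1$.
\end{theoremint}

Both theorems are proved in \S\ref{sec:induction}. In
\S\ref{sec:extensions} we deduce their infinite and unbounded versions
and give a direct proof of the following formula from \cite{HN}.

\begin{theoremint}\label{thm:C}
If $C$ is a left rigid symmetric monoidal $(\infty,\infty)$-category,
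then its groupoid completion $\|C\|$ is grouplike, and
$\pi_i\|C\|\cong\pi_0\|\iota_1\Omega^iC\|$ for all $i\ge0$.
\end{theoremint}

\subsection*{Outline of the proof}

We classify the ways of adding one term to the top of a skeletal
sequence. There are two steps.

First, essentially surjective symmetric monoidal functors $A\to C$ out
of a rigid $\infty$-category are classified by the lax symmetric
monoidal functor $C(\one,-)$ on $A$ (Proposition~\ref{prop:recon}). When
$C$ is an $\infty$-category, this functor is a commutative algebra for
Day convolution, and the left adjoint takes an algebra to a category of
free modules over it. An $(\infty,n)$-category is a diagram of
$\infty$-categories, so the general case follows levelwise.

Second, for $B$ with duals and suitable adjoints, $1$-surjective
functors $B\to C$ are classified by the essentially surjective functors
$\Omega B\to\Omega C$ (Proposition~\ref{prop:loop}). This is the central
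point. The left adjoint sends $\Omega B\to D$ to the base change
\[
 x\longmapsto B(\one,x)\otimes_{\Omega B}D.
\]
Relative tensor products of higher categories are hard to compute, but
we only need the value at $x=\one$, which is $D$. The right adjoint is
conservative because
\[
 C(\one,x)(f,g)\simeq(\Omega C)(g^Lf,\id).
\]

Applying the second step $n-1$ times and the first step once, we find
that extending $A_1\to\dots\to A_n$ by one term amounts to giving one
fibration over $\Omega^{n-1}A_n$.

\subsection*{Related work}

Theorem~\ref{thm:B} is stated, with an outline of a proof, in
\cite[3.3.33]{LurieCob}. Proofs were given by Haugseng and Nikolaus
\cite{HN} and independently by Heine \cite{Heine}. The authors of
\cite{HN} describe the two proofs as similar, and also mention
forthcoming work of Dauser. None of Theorems~\ref{thm:A}--\ref{thm:C} is
new, and the idea of reducing from $C$ to $\Omega C$ is already present
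in these sources.

The proof in \cite{HN} starts from Haugseng's reconstruction theorem for
closed symmetric monoidal enriched $\infty$-categories \cite{Closed}.
That theorem is more general than Proposition~\ref{prop:recon}. It is
proved in a new model of enriched $\infty$-operads, subject to a
functoriality assumption and a comparison of models that are flagged in
its introduction. Haugseng and Nikolaus combine it with straightening
for $(\infty,n)$-categories, apply it again to the resulting fibration,
characterize the squares that arise, and identify these squares with
operadic left Kan extensions. Here the reconstruction theorem is
replaced by a direct proof of the case needed, and the analysis of
squares by the base change argument above. We straighten only fibrations
of $\infty$-categories. We use no result of \cite{HN,Heine,Closed}; our
inputs are general facts about Segal spaces, Day convolution and
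modules, recalled in \S\ref{sec:background}.

For ordinary categories, the correspondence between lax functors on a
compact closed category and bijective-on-objects functors out of it is
due to Spivak, Schultz and Rupel \cite{SSR}. Studying rigid categories
through algebras over their presheaf categories is an established
technique; see \cite{RamziRigid} and the work of Barkan and
Steinebrunner discussed there. We claim no originality for the case
$n=1$ of Proposition~\ref{prop:recon}. Lemma~\ref{lem:duals} is Lurie's
\cite[3.3.29]{LurieCob} and is also proved in \cite{HN}; we include a
proof. Our contribution is the base change proof of
Proposition~\ref{prop:loop}, together with the levelwise reduction in
Proposition~\ref{prop:recon}.

\subsection*{Organization}

Section~\ref{sec:background} collects the background and defines the
functor $C(\one,-)$. Section~\ref{sec:unfolding} proves
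Theorems~\ref{thm:A} and~\ref{thm:B}. Section~\ref{sec:extensions}
treats complexes of infinite length and groupoid completion.

\subsection*{Notation}

\begin{itemize}
\item $\Cat_n$ is the $\infty$-category of small
 $(\infty,n)$-categories, $\Cat_0=\Spc$ is that of spaces, and
 $\iota_k\colon\Cat_n\to\Cat_k$ is the $k$-core, right adjoint to the
 inclusion.
\item $\SM_n=\CAlg(\Cat_n)$ is the $\infty$-category of symmetric
 monoidal $(\infty,n)$-categories and strong symmetric monoidal
 functors. Its zero object is the point, denoted $0$.
\item $\Rig_n\subseteq\SM_n$ is the full subcategory of left rigid
 objects. Thus $\Rig_1$ consists of the rigid ones.
\item $\Lax(A,V)$ is the $\infty$-category of lax symmetric monoidal
 functors from $A$ to $(V,\times)$.
\end{itemize}

\section{Background}\label{sec:background}

This section contains no duality. We describe $(\infty,n)$-categories as
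diagrams in \S\ref{sec:diagrams}, recall some higher algebra in
\S\ref{sec:algebra}, and record in \S\ref{sec:criterion} the formal
argument behind both steps of the proof.

\subsection{$(\infty,n)$-categories as diagrams}\label{sec:diagrams}

We model $\Cat_n$ by complete $n$-fold Segal spaces. It is presentable
and cartesian closed \cite{Rezk,BSP}, and a functor is an equivalence if
and only if it is essentially surjective and an equivalence on mapping
objects.

Fix $n\ge1$, and let $T=\Delta^{\times(n-1)}$, with terminal object $0$.
Then $\Cat_{n-1}$ is a full subcategory of $\Fun(T^\op,\Spc)$, closed
under products. An $(\infty,n)$-category is a functor
$X\colon\Delta^\op\times T^\op\to\Spc$ such that every $X_{\bullet,t}$
is a Segal space, $X_{\bullet,0}$ is complete, $X_{0,\bullet}$ is
constant, and the fibres of
$X_{1,\bullet}\to X_{0,\bullet}\times X_{0,\bullet}$ lie in
$\Cat_{n-1}$.

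\begin{lemma}\label{lem:model}
$\SM_n$ is equivalent to the full subcategory of $\Fun(T^\op,\SM_1)$ on
the diagrams $t\mapsto C^t$ such that
\begin{enumerate}
\item[(i)] every $C^0\to C^t$ is essentially surjective, and
\item[(ii)] for $x,y\in C^0$, the presheaf $t\mapsto C^t(x,y)$ lies in
 $\Cat_{n-1}$.
\end{enumerate}
Here $C^0=\iota_1C$, the presheaf in {\upshape(ii)} is $C(x,y)$, and
$\SM_1$ corresponds to the constant diagrams.
\end{lemma}

\begin{proof}
Completion identifies Segal spaces $Y$ with essentially surjective
functors $Y_0\to C$ from a space to an $\infty$-category \cite{AF}. It
preserves mapping spaces, and $Y$ is complete exactly when
$Y_0\simeq\iota_0C$. Apply this to each $X_{\bullet,t}$. We obtain a
diagram $C^\bullet$ satisfying (ii), with an essentially surjective map
from the constant diagram $X_{0,\bullet}$. As $0$ is initial in $T^\op$,
this map is determined by $X_{0,0}\to C^0$, which by completeness is the
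inclusion of $\iota_0C^0$. It is therefore no extra data, and its
essential surjectivity is (i). This embeds $\Cat_n$ in
$\Fun(T^\op,\Cat_1)$. The image is closed under finite products, so we
may pass to commutative algebras.
\end{proof}

\subsection{Lax functors and modules}\label{sec:algebra}

We use the following standard results. Let $A\in\SM_1$, and let $V$ be
presentable and cartesian closed.

\begin{enumerate}
\item[(F1)] \emph{Day convolution} \cite[\S\S2.2.6, 4.8.1]{HA}. The
 $\infty$-category $\Fun(A,V)$ is presentably symmetric monoidal, with
 $\CAlg(\Fun(A,V))\simeq\Lax(A,V)$. Left Kan extension along a symmetric
 monoidal functor is symmetric monoidal, and its right adjoint acts on
 commutative algebras by restricting lax functors. In particular,
 $0\to A$ gives a symmetric monoidal left adjoint
 $c\colon V\to\Fun(A,V)$ to evaluation at $\one$. The resulting action
 of $V$ on $\Fun(A,V)$ is the pointwise product.

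\item[(F2)] \emph{Free cocompletion} \cite[4.8.1.10--13]{HA}. Put
 $\widehat A=\Fun(A,\Spc)$. The Yoneda embedding
 $h\colon A^\op\to\widehat A$ is symmetric monoidal. For
 $Q\in\CAlg(\PrL)$, restriction along $h$ identifies maps
 $\widehat A\to Q$ in $\CAlg(\PrL)$ with symmetric monoidal functors
 $A^\op\to Q$.

\item[(F3)] \emph{Modules} \cite[4.8.5.11, 4.8.5.16, 4.8.5.21]{HA}; see
 also \cite[\S2]{BCSY}. For any $P\in\CAlg(\PrL)$, the functor
 \[
  \CAlg(P)\longrightarrow\CAlg(\PrL)_{P/},\qquad R\longmapsto\Mod_R(P),
 \]
 is fully faithful. It has a right adjoint, which takes
 $G\colon P\to Q$ to $G^R(\one_Q)$, where $G^R$ is right adjoint to $G$.

\item[(F4)] \emph{Straightening} \cite[\S\S2.4.1--2]{HA},
 \cite{RamziGroth}. Naturally in $A$, the $\infty$-category
 $\Lax(A,\Cat_1)$ is equivalent to that of \emph{symmetric monoidal
 cocartesian fibrations} over $A$. These are the symmetric monoidal
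 functors $E\to A$ that are cocartesian fibrations and whose cocartesian
 morphisms are closed under tensor products. Maps between them are
 required to preserve cocartesian morphisms. Left fibrations correspond
 to $\Lax(A,\Spc)$.
\end{enumerate}

\begin{construction}\label{con:H}
For $C\in\SM_1$, the projection $C_{\one/}\to C$ is a symmetric monoidal
left fibration that depends functorially on $C$. It classifies
$C(\one,-)$, the unit algebra of $\widehat C$. Pulling back along a
morphism $F\colon A\to C$ of $\SM_1$ gives
$C(\one,F-)\in\Lax(A,\Spc)$. For $C\in\SM_n$ we do this with each $C^t$.
By Lemma~\ref{lem:model} we get a functor
\[
 H_A\colon(\SM_n)_{A/}\longrightarrow\Lax(A,\Cat_{n-1}),\qquad
 H_A(C)=C(\one,F-).
\]
Its value at $\one\in A$ is the commutative algebra $\Omega C$. Since it
is defined by pullback, the pair $(A,H_A(C))$ is functorial in the arrow
$F$, and $H_{A'}(C)\simeq g^*H_A(C)$ for $g\colon A'\to A$. When $n=2$
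we write $\rP(F)\to A$ for the fibration classified by $H_A(C)$.
\end{construction}

\subsection{A criterion for equivalences}\label{sec:criterion}

We will need to control maps into objects that satisfy no surjectivity
condition, so we use a slight strengthening of equivalence.

\begin{defn}
Let $U\colon X\to Y$ be a functor, and let $X_0\subseteq X$ and
$Y_0\subseteq Y$ be full subcategories closed under equivalences. We say
that $U$ \emph{matches $X_0$ with $Y_0$} if $Y_0$ is the essential image
of $X_0$, and $\Map(x,x')\to\Map(Ux,Ux')$ is an equivalence for all
$x\in X_0$ and all $x'\in X$.
\end{defn}

In this case $U$ restricts to an equivalence $X_0\simeq Y_0$. If
moreover $U'$ matches $Y_0$ with $W_0$, then $U'U$ matches $X_0$ with
$W_0$.

\begin{lemma}\label{lem:criterion}
Suppose that $U$ has a left adjoint $L$ with invertible unit, that
$U(X_0)\subseteq Y_0$ and $L(Y_0)\subseteq X_0$, and that $U$ is
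conservative on $X_0$. Then $U$ matches $X_0$ with $Y_0$.
\end{lemma}

\begin{proof}
Each $y\in Y_0$ is equivalent to $ULy$. For $x\in X_0$, the counit
$LUx\to x$ is a morphism in $X_0$ that $U$ inverts, by a triangle
identity. So it is an equivalence, and
$\Map(x,x')\simeq\Map(LUx,x')\simeq\Map(Ux,Ux')$.
\end{proof}

\section{Unfolding for $(\infty,n)$-categories}\label{sec:unfolding}

In \S\ref{sec:duality} we extract from duality the conservativity
statements that Lemma~\ref{lem:criterion} asks for. The two left
adjoints are constructed in \S\ref{sec:recon} and \S\ref{sec:loop}. We
match the rigidity conditions in \S\ref{sec:total} and assemble the
proof in \S\ref{sec:induction}.

\subsection{Mapping objects and duality}\label{sec:duality}

\begin{defn}
For $n\ge2$, an object $C\in\SM_n$ is \emph{left $2$-rigid} if its
objects are dualizable and every morphism $g\colon\one\to x$ has a left
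adjoint $g^L$.
\end{defn}

A left adjoint of an endomorphism of $\one$ is a dual for it in
$\Omega C$. Hence $\Omega C$ has duals whenever $C$ is left $2$-rigid.
It follows that, for $n\ge2$, an object $C\in\SM_n$ is left rigid if and
only if $\Omega^kC$ is left $2$-rigid for $0\le k\le n-2$. In
particular, our definition agrees with the recursive one in \cite{HN}.

\begin{lemma}\label{lem:duality}
Let $G\colon C\to C'$ be a morphism in $\SM_n$.
\begin{enumerate}
\item[(a)] If $x\in C$ is dualizable, then $C(x,y)\to C'(Gx,Gy)$ is
 equivalent, as an arrow, to
 $C(\one,x^\vee\otimes y)\to C'(\one,G(x^\vee\otimes y))$.
\item[(b)] Suppose that $C$ is left $2$-rigid and $G$ is $1$-surjective.
 Then $C'$ is left $2$-rigid, and $G$ is an equivalence if and only if
 $\Omega G$ is. For $j\ge1$, the functor $G$ is $j$-surjective if and
 only if $\Omega G$ is $(j-1)$-surjective.
\end{enumerate}
\end{lemma}

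\begin{proof}
For (a), transposition $f\mapsto(x^\vee\otimes f)\circ\coev_x$ is an
equivalence by the triangle identities, and it commutes with $G$.

In (b), every object of $C'$, and every morphism out of its unit, comes
from $C$. As $G$ preserves duals and adjoints, $C'$ is left $2$-rigid.
Given $f,g\colon\one\to y$ in $C$, the adjunction $g^L\dashv g$ gives an
equivalence
\[
 C(\one,y)(f,g)\simeq(\Omega C)(g^Lf,\id),
\]
and its image under $G$ gives a compatible equivalence in $C'$. Together
with (a), this shows that every functor
\[
 C(x,y)(f,g)\longrightarrow C'(Gx,Gy)(Gf,Gg)
\]
is equivalent to one that $\Omega G$ induces on mapping objects. So if
$\Omega G$ is an equivalence, these functors are all equivalences, and
if $\Omega G$ is $(j-1)$-surjective with $j\ge2$, they are all
$(j-2)$-surjective. Since $G$ is $1$-surjective, it is then an
equivalence or $j$-surjective, respectively. The converses and the case
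$j=1$ are immediate.
\end{proof}

\subsection{Reconstruction from maps out of the unit}\label{sec:recon}

\begin{propn}\label{prop:recon}
Let $A\in\Rig_1$ and $n\ge1$. Then
$H_A\colon(\SM_n)_{A/}\to\Lax(A,\Cat_{n-1})$ matches the essentially
surjective functors $A\to C$ with all of $\Lax(A,\Cat_{n-1})$.
\end{propn}

\begin{proof}
We first construct a left adjoint for $n=1$. For
$R\in\Lax(A,\Spc)=\CAlg(\widehat A)$, let
$K(R)^\op\subseteq\Mod_R(\widehat A)$ be the full subcategory of the
free modules $R\otimes h(x)$ with $x\in A$. It is closed under tensor
products, and we have an essentially surjective symmetric monoidal
functor $A\to K(R)$. The module $R\otimes h(x)$ corepresents evaluation
at $x$. These evaluation functors preserve colimits and are jointly
conservative, so $\Mod_R(\widehat A)$ is the free cocompletion of
$K(R)^\op$ \cite[5.1.6.11]{HTT}. By (F2) we obtain an equivalence
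$\widehat{K(R)}\simeq\Mod_R(\widehat A)$ in
$\CAlg(\PrL)_{\widehat A/}$.

For any $F\colon A\to C$ in $\SM_1$ we now have natural equivalences
\[
 \Map_{A/}(K(R),C)
 \simeq\Map_{\widehat A/}\bigl(\Mod_R(\widehat A),\widehat C\bigr)
 \simeq\Map\bigl(R,H_A(C)\bigr).
\]
The first is (F2), together with the fact that a functor
$K(R)^\op\to\widehat C$ under $A^\op$ must land in $C^\op$, because
$A\to K(R)$ is essentially surjective. The second is (F3): the right
adjoint of $\widehat A\to\widehat C$ is $F^*$, which takes the unit
algebra to $H_A(C)$. Thus $K\dashv H_A$. The unit $R\to H_AK(R)$ is the
unit of the adjunction in (F3), so it is invertible.

For general $n$, we apply $\Fun(T^\op,-)$ to this adjunction and get an
adjunction with invertible unit
\[
 K\colon\Lax\bigl(A,\Fun(T^\op,\Spc)\bigr)\rightleftarrows
 \Fun(T^\op,\SM_1)_{A/}\colon H_A.
\]
Suppose that $R$ takes values in $\Cat_{n-1}$. Each $A\to K(R)^t$ is
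essentially surjective, so $K(R)$ satisfies condition (i) of
Lemma~\ref{lem:model}. It also satisfies (ii), since for $x,y\in A$ we
have
\[
 K(R)^t(x,y)\simeq K(R)^t(\one,x^\vee\otimes y)
 \simeq R(x^\vee\otimes y)_t,
\]
naturally in $t$. The adjunction therefore restricts to one between
$\Lax(A,\Cat_{n-1})$ and $(\SM_n)_{A/}$, and $K$ takes values in
essentially surjective functors.

Finally, let $G\colon C\to C'$ be a map under $A$, where $A\to C$ and
$A\to C'$ are essentially surjective. Then $G$ is essentially surjective
and $C$ has duals. If $H_A(G)$ is invertible, then $G$ is an equivalence
on mapping objects by Lemma~\ref{lem:duality}(a), and so it is an
equivalence. Now Lemma~\ref{lem:criterion} applies.
\end{proof}

\subsection{Looping and base change}\label{sec:loop}

\begin{propn}\label{prop:loop}
Let $n\ge2$ and $j\ge1$, and let $B\in\SM_n$ be left $2$-rigid. Then
\[
 \Omega\colon(\SM_n)_{B/}\longrightarrow(\SM_{n-1})_{\Omega B/}
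\]
matches the $j$-surjective functors with the $(j-1)$-surjective
functors.
\end{propn}

\begin{proof}
By Lemma~\ref{lem:duality}(b) it is enough to treat $j=1$. Put
$A=\iota_1B$, $V=\Cat_{n-1}$, $R=H_A(B)$ and $Z=R(\one)=\Omega B$. Then
$\Omega$ factors as
\[
 (\SM_n)_{B/}\xrightarrow{\ H_A\ }\Lax(A,V)_{R/}
 \xrightarrow{\ \Gamma\ }\CAlg(V)_{Z/},
\]
where $\Gamma$ is evaluation at $\one$. The space $\Map_{B/}(C,C')$ is a
fibre of $\Map_{A/}(C,C')\to\Map_{A/}(B,C')$. Hence
Proposition~\ref{prop:recon} shows that the first functor matches the
essentially surjective $B\to C$ with all of $\Lax(A,V)_{R/}$. By
Lemma~\ref{lem:duality}(a), such a functor $B\to C$ is $1$-surjective
exactly when $R\to H_A(C)$ is pointwise essentially surjective. It
remains to show that $\Gamma$ matches the pointwise essentially
surjective maps $R\to R'$ with the essentially surjective maps $Z\to D$.
We check the hypotheses of Lemma~\ref{lem:criterion}.

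\emph{The left adjoint.} By (F1), $\Gamma$ has a left adjoint $L$, given
by the pushout of commutative algebras $L(D)=R\otimes_{c(Z)}c(D)$ along
the counit $c(Z)\to R$. This is computed by a bar construction. Colimits
and the action of $V$ in $\Fun(A,V)$ are pointwise, so
\[
 L(D)(x)\simeq\colim_{[k]\in\Delta^\op}R(x)\times Z^{\times k}\times D
 =R(x)\otimes_ZD.
\]
Taking $x=\one$, we see that the unit of the adjunction is the
equivalence $D\to Z\otimes_ZD$.

\emph{Surjectivity.} Clearly $\Gamma$ takes pointwise essentially
surjective maps to essentially surjective ones. In the other direction,
the functor $R(x)\times D\to R(x)\otimes_ZD$ is always essentially
surjective: the colimit cocone factors through its full image, whose
inclusion therefore has a section. If $Z\to D$ is essentially
surjective, then any $d\in D$ is the image of some $z\in Z$, and
$f\otimes d\simeq(f\cdot z)\otimes\one$ for $f\in R(x)$. So
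$R(x)\to L(D)(x)$ is essentially surjective.

\emph{Conservativity.} A morphism between pointwise essentially
surjective objects of $\Lax(A,V)_{R/}$ has the form $H_A(G)$, where
$G\colon C\to C'$ is a map under $B$ and both $B\to C$ and $B\to C'$ are
$1$-surjective. Then $G$ is $1$-surjective as well. By
Lemma~\ref{lem:duality}(b), $C$ is left $2$-rigid, and $G$ is an
equivalence as soon as $\Gamma H_A(G)=\Omega G$ is.
\end{proof}

\subsection{Duals in the total category}\label{sec:total}

\begin{lemma}\label{lem:duals}
Let $F\colon A\to D$ be essentially surjective, with $A\in\Rig_1$ and
$D\in\SM_2$. Then $\rP(F)$ is rigid if and only if $D$ is left
$2$-rigid.
\end{lemma}

\begin{proof}
We omit $F$ from the notation. An object of $\rP(F)$ is a pair $(x,f)$
with $x\in A$ and $f\colon\one\to x$ in $D$, and pairs are tensored
componentwise. The fibre of $\Map((a,p),(b,q))$ over
$\alpha\colon a\to b$ is $D(\one,b)(\alpha p,q)$. Since $D$ has duals,
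it suffices to show that $e=(x,f)$ is dualizable if and only if $f$ has
a left adjoint.

A duality in $\rP(F)$ projects to a duality in $A$. So we need only
consider pairings $\varepsilon\colon e\otimes e'\to\one$ of the form
$\varepsilon=(\ev_x,\theta)$, with $e'=(x^\vee,g)$. Transposition
identifies the pairs $(g,\theta)$ with pairs consisting of a morphism
$\ell\colon x\to\one$ and a $2$-morphism
$\theta\colon\ell f\Rightarrow\id$. By \cite[4.6.1.6]{HA}, the pairing
$\varepsilon$ is a duality if and only if the induced map
\[
 \Map(u,e'\otimes v)\longrightarrow\Map(e\otimes u,v)
\]
is an equivalence for all $u=(a,p)$ and $v=(b,q)$. This map covers the
equivalence $A(a,x^\vee\otimes b)\simeq A(x\otimes a,b)$, so we may test
it on the fibre over each $\alpha\colon a\to x^\vee\otimes b$. There it
sends $\sigma\colon\alpha p\Rightarrow g\otimes q$ to
$(\ev_x\otimes b)(f\otimes\sigma)$ followed by $\theta\otimes q$.

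Let $\tau\colon D(\one,x^\vee\otimes b)\to D(x,b)$ be the equivalence
$\tau(k)=(\ev_x\otimes b)(x\otimes k)$. We have
$(\ev_x\otimes b)(f\otimes k)\simeq\tau(k)f$ naturally in $k$, and
$\tau(g\otimes q)\simeq q\ell$. With $m=\tau(\alpha p)$, the map on
fibres thus becomes
\begin{equation}\label{eq:mate}
 D(x,b)(m,q\ell)\longrightarrow D(\one,b)(mf,q),\qquad
 \sigma\longmapsto(q\theta)\circ(\sigma f).
\end{equation}
Every $m\colon x\to b$ occurs, as we may take $\alpha=\id$ and
$p=\tau^{-1}(m)$.

If $\theta$ is the counit of an adjunction $\ell\dashv f$, then the maps
\eqref{eq:mate} are equivalences. Conversely, suppose that they are.
Surjectivity for $(b,m,q)=(x,\id,f)$ gives
$\eta\colon\id\Rightarrow f\ell$ with
$(f\theta)\circ(\eta f)\simeq\id_f$. For $(b,m,q)=(\one,\ell,\id)$, both
$(\theta\ell)\circ(\ell\eta)$ and $\id_\ell$ are then sent to $\theta$,
so they are equivalent. These are the triangle identities for
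$\ell\dashv f$.
\end{proof}

\subsection{Skeletal sequences and chain complexes}\label{sec:induction}

\begin{defn}
Let $\Fib\to\Rig_1$ be the cartesian fibration classified by
$Z\mapsto\Lax(Z,\Cat_1)$. By (F4), its objects are symmetric monoidal
cocartesian fibrations $E\to Z$ with rigid base, and its morphisms are
symmetric monoidal squares preserving cocartesian morphisms. Let
$\Fib^\rig$ be the full subcategory where $E$ is rigid too. The
$\infty$-categories of categorical chain complexes are
\[
 \Ch_0=\Rig_1,\qquad \Ch_n=\Ch_{n-1}\times_{\Rig_1}\Fib^\rig.
\]
Here the pullback identifies $Z_{n-1}$ with the base of the new
fibration $\partial_n$. We define $Z_n$ as the fibre of $\partial_n$
over $\one$; it is rigid by \cite[4.6.1.11]{HA}. We write
$\Sk_n\subseteq\Fun([n-1],\SM_n)$ for the full subcategory of skeletal
sequences.
\end{defn}

\begin{observation}
If $E$ is rigid, the condition on tensor products in (F4) is automatic.
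Indeed, the equivalences
$\Map(e\otimes u,v)\simeq\Map(u,e^\vee\otimes v)$ are compatible with
the projection to $Z$, so $e\otimes-$ preserves cocartesian morphisms.
The objects of $\Ch_\ell$ are therefore exactly the complexes
\eqref{eq:complex}.
\end{observation}

For $n\ge1$, let $\Ext_n\subseteq\Fun([1],\SM_{n+1})$ be the full
subcategory of $(n-1)$-surjective functors $F\colon B\to C$ with
$B\in\Rig_n$. For such an $F$, the functor $\Omega^{n-1}F$ is an
essentially surjective functor from a rigid $\infty$-category to an
$(\infty,2)$-category. Construction~\ref{con:H} thus gives an object
\[
 \partial F=\bigl(\rP(\Omega^{n-1}F)\to\Omega^{n-1}B\bigr)
\]
of $\Fib$, functorially in $F$. Its fibre over $\one$ is $\Omega^nC$.

\begin{thm}\label{thm:step}
The functor $F\mapsto(B,\partial F)$ is an equivalence
\[
 \Ext_n\xrightarrow{\ \sim\ }\Rig_n\times_{\Rig_1}\Fib,
\]
where the pullback is formed using $\Omega^{n-1}$. Moreover:
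\begin{enumerate}
\item[(a)] $C$ lies in $\Rig_{n+1}$ if and only if $\partial F$ lies in
 $\Fib^\rig$;
\item[(b)] $B\to\iota_nC$ is an equivalence if and only if $\partial F$
 is complete.
\end{enumerate}
\end{thm}

\begin{proof}
Fix $B\in\Rig_n$, put $Z=\Omega^{n-1}B$, and let $U_B$ be the composite
\[
 (\SM_{n+1})_{B/}\xrightarrow{\ \Omega\ }(\SM_n)_{\Omega B/}
 \xrightarrow{\ \Omega\ }\cdots\xrightarrow{\ \Omega\ }(\SM_2)_{Z/}
 \xrightarrow{\ H_Z\ }\Lax(Z,\Cat_1).
\]
Since $\Omega^kB$ is left $2$-rigid for $k\le n-2$,
Propositions~\ref{prop:loop} and~\ref{prop:recon} show that $U_B$
matches the $(n-1)$-surjective functors with all of $\Lax(Z,\Cat_1)$. In
particular, our functor is essentially surjective.

To see that it is fully faithful, take $F\colon B\to C$ and
$F'\colon B'\to C'$ in $\Ext_n$, and compare the fibres of the two
mapping spaces over a point $g\in\Map(B,B')$. Regard $C'$ as an object
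under $B$ by means of $F'g$. The map on fibres is
\[
 \Map_{B/}(C,C')\longrightarrow
 \Map\bigl(U_BC,(\Omega^{n-1}g)^*U_{B'}C'\bigr)\simeq\Map(U_BC,U_BC').
\]
It is induced by $U_B$, so it is an equivalence.

(a) For $k\le n-2$ the functor $\Omega^kF$ is $1$-surjective, so
$\Omega^kC$ is left $2$-rigid by Lemma~\ref{lem:duality}(b). Hence $C$
is left rigid if and only if $D=\Omega^{n-1}C$ is left $2$-rigid. Now
apply Lemma~\ref{lem:duals}.

(b) The functor $B\to\iota_nC$ is still $(n-1)$-surjective, since $C$
and $\iota_nC$ have the same cells up to dimension $n$. Applying
Lemma~\ref{lem:duality}(b) $n-1$ times, we see that it is an equivalence
if and only if $Z\to\iota_1D$ is. The latter functor is essentially
surjective. By Lemma~\ref{lem:duality}(a), it is an equivalence exactly
when $Z(\one,z)\to\iota_0D(\one,z)$ is an equivalence for every
$z\in Z$. These are the maps on fibres over $\iota_0Z$ of
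$\iota_0(Z_{\one/})\to\iota_0\rP(\Omega^{n-1}F)$, so the condition is
completeness.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:B}]
Unfolding sends $A_\bullet$ to the complex with $Z_0=A_1$ and
$\partial_k=\partial(A_k\to A_{k+1})$, so that $Z_k=\Omega^kA_{k+1}$.
For $n=1$ it is the identity of $\Rig_1$. Let
$\Ext_n^\rig\subseteq\Ext_n$ be the full subcategory where $C$ is left
rigid. Theorem~\ref{thm:step} and induction express unfolding as the
composite of equivalences
\[
 \Sk_{n+1}\simeq\Sk_n\times_{\Rig_n}\Ext_n^\rig
 \simeq\Sk_n\times_{\Rig_1}\Fib^\rig
 \simeq\Ch_{n-1}\times_{\Rig_1}\Fib^\rig=\Ch_n.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:A}]
If $C\in\Rig_n$, then $\iota_1C\to\dots\to\iota_nC=C$ is a skeletal
sequence, since the duals and adjoints required in $\iota_kC$ are those
of $C$. As $\iota_k$ is right adjoint to the inclusion, this defines a
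fully faithful functor $\Rig_n\to\Sk_n$. Its image consists of the
sequences in which every $A_k\to\iota_kA_{k+1}$ is an equivalence. By
Theorem~\ref{thm:step}(b), these are exactly the sequences whose
unfolding is complete.
\end{proof}

\begin{remark}
If we use $\Ext_n$ and $\Fib$ in the last step of the induction, in
place of $\Ext_n^\rig$ and $\Fib^\rig$, we obtain the equivalence
between Lurie's \emph{weak} skeletal sequences and weak chain complexes,
in which the top level of rigidity is omitted.
\end{remark}

\begin{remark}
The proof describes the inverse of unfolding. Let $\mathrm B$ be the
one-object delooping, left adjoint to $\Omega$ \cite[6.3.2]{GH}, and let
$R\in\Lax(Z_{n-1},\Cat_1)$ classify $\partial_n$. The mapping property
in Proposition~\ref{prop:loop} says that $A_{n+1}$ is the pushout in
$\SM_{n+1}$ of
\[
 A_n\longleftarrow\mathrm B^{n-1}Z_{n-1}
 \longrightarrow\mathrm B^{n-1}K(R).
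\]
\end{remark}

\section{Extensions and localizations}\label{sec:extensions}

We first pass to limits in Theorems~\ref{thm:A} and~\ref{thm:B}. We then
prove Theorem~\ref{thm:C}, for which the only result of
\S\ref{sec:unfolding} we need is Lemma~\ref{lem:duality}.

\subsection{Infinite and unbounded complexes}

As in \cite{HN}, define $\Sk_\infty=\lim_n\Sk_n$ and
$\Ch_\infty=\lim_n\Ch_n$ by forgetting top terms. The left rigid
symmetric monoidal $(\infty,\infty)$-categories form the full
subcategory $\Rig_\infty=\lim_n\Rig_n$ of $\Sk_\infty$. The formula
$(\Omega A)_k=\Omega A_{k+1}$ defines an endofunctor of $\Sk_\infty$
that preserves $\Rig_\infty$. The limits of the towers
\[
 \cdots\xrightarrow{\Omega}\Sk_\infty\xrightarrow{\Omega}\Sk_\infty,
 \qquad
 \cdots\xrightarrow{\Omega}\Rig_\infty\xrightarrow{\Omega}\Rig_\infty
\]
are the $\infty$-categories of left rigid
\emph{$(\infty,\infty)$-prespectra} and
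\emph{$(\infty,\infty)$-spectra}. \emph{Unbounded} categorical chain
complexes form the corresponding limit for the endofunctor of
$\Ch_\infty$ that drops the bottom square.

\begin{cor}
Unfolding gives an equivalence $\Sk_\infty\simeq\Ch_\infty$, under which
$\Rig_\infty$ corresponds to the complete complexes. It also identifies
left rigid $(\infty,\infty)$-prespectra with unbounded categorical chain
complexes, and left rigid $(\infty,\infty)$-spectra with the complete
ones.
\end{cor}

\begin{proof}
By construction, unfolding commutes with forgetting the top term, and
the first claim follows by taking limits. The $k$th fibration in the
unfolding of $\Omega A_\bullet$ is by definition
$\rP(\Omega^kA_{k+1}\to\Omega^kA_{k+2})$, which is the $(k+1)$st
fibration for $A_\bullet$, and the identifications of the fibres agree.
So unfolding intertwines $\Omega$ with dropping the bottom square, and
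we may take limits again.
\end{proof}

\subsection{Groupoid completion}

The left adjoint $\|{-}\|\colon\Cat_{n-1}\to\Spc$ of the inclusion
preserves finite products. Applying it to mapping objects gives the left
adjoint $\lambda\colon\Cat_n\to\Cat_1$ of the inclusion, which also
preserves finite products \cite[\S\S5.7, 6.1]{GH}. The unit
$C\to\lambda C$ is $1$-surjective, and
$(\lambda C)(x,y)\simeq\|C(x,y)\|$.

\begin{lemma}\label{lem:realization}
If $C\in\SM_n$ is left $2$-rigid, then the canonical map
$\|\Omega C\|\to\Omega\|C\|$ is an equivalence.
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:duality}(b), the $\infty$-category $\lambda C$ is left
$2$-rigid. As observed in \cite{HN}, this forces it to be an
$\infty$-groupoid. Indeed, adjunctions in an $\infty$-category are
equivalences, so all morphisms out of $\one$ are invertible. For
$f\colon x\to y$, both $\coev_x$ and $(x^\vee\otimes f)\circ\coev_x$ are
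then invertible, and hence so is $x^\vee\otimes f$. Since
$x\otimes x^\vee\simeq\one$, it follows that $f$ is invertible. Thus
$\|C\|\simeq\lambda C$, and the endomorphism space of its unit is
$\|\Omega C\|$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:C}]
We have $\|C\|=\colim_n\|\iota_nC\|$. Coevaluations show that duals are
inverses in $\pi_0\|C\|$, so $\|C\|$ is grouplike. For $n>i$, applying
Lemma~\ref{lem:realization} $i$ times gives
\[
 \pi_i\|\iota_nC\|\cong\pi_0\|\Omega^i\iota_nC\|
 \cong\pi_0\|\iota_1\Omega^iC\|.
\]
The second isomorphism holds because $\pi_0\|D\|$ is the set of objects
of $D$ modulo the equivalence relation generated by $1$-morphisms. These
isomorphisms are compatible as $n$ varies, so the formula follows in the
colimit.
\end{proof}

\end{document}
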